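# The exact strength of the truth lemma for class forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gitman, Hamkins, Holy, Schlicht and Williams proved that the class forcing theorem is equivalent to the recursion principle $\mathrm{ETR}_{\mathrm{Ord}}$. Their proof obtains this strength from the existence of the forcing relation as a class. We show that over countable transitive models this hypothesis can be dropped. The truth lemma for one fixed $\Pi_1$ formula already implies $\mathrm{ETR}_{\mathrm{Ord}}$, and so does the assertion that every sentence of the forcing language is decided by at least one condition. The complexity $\Pi_1$ is optimal, since the truth lemma for $\Sigma_1$ formulas is equivalent to $\mathrm{ETR}_{<\mathrm{Ord}}$. We also show that the forcing theorem keeps its full strength for forcings whose extensions lie inside a Cohen extension. Finally, Friedman's forcing fails the truth lemma over every countable transitive model of $\mathrm{ZF}^-$, which answers a question of Holy, Krapf, Lücke, Njegomir and Schlicht.

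## 1. Introduction

### Setting

We use the setting of [HKLNS]. Throughout, $\mathcal M=(M,\mathcal C)$ is a countable transitive model of $\mathrm{GB}^-$, that is, Gödel–Bernays set theory with Collection but without Power Set or Choice. Both $M$ and $\mathcal C$ are countable. A *class* is a member of $\mathcal C$. Ordinals, cardinals and stationarity are those of $M$.

A *class forcing* is a separative preorder $\mathbb P\in\mathcal C$ with a greatest element. A filter $G$ is *generic* if it meets every dense class, and $M[G]=\{\sigma^G:\sigma\in M\text{ is a }\mathbb P\text{-name}\}$. We write $p\Vdash\varphi(\vec\sigma)$ if $M[G]\models\varphi(\vec\sigma^G)$ for every generic $G\ni p$. A condition *decides* a sentence if it forces the sentence or its negation.

- The *definability lemma* for $\varphi$ says that $\{(p,\vec\sigma):p\Vdash\varphi(\vec\sigma)\}$ is a class.
- The *truth lemma* for $\varphi$ says that whenever $G$ is generic and $M[G]\models\varphi(\vec\sigma^G)$, some $p\in G$ forces $\varphi(\vec\sigma)$.
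- The *forcing theorem* asserts both lemmas for all first-order formulas, allowing class names as predicates.

The terms $\Delta_0$, $\Sigma_1$ and $\Pi_1$ always refer to the pure language $\{\in\}$.

For $\lambda\le\mathrm{Ord}$, the scheme $\mathrm{ETR}_\lambda$ says that for each first-order $\varphi$ and class $A$ there is a class $X\subseteq\lambda\times M$ whose slices satisfy
$$X_\alpha=\{x:\varphi(x,\alpha,X{\restriction}\alpha,A)\}\qquad(\alpha<\lambda).$$
The scheme $\mathrm{ETR}_{<\mathrm{Ord}}$ asserts this for all ordinals $\lambda$.

### Previous results

The main theorem of [GHHSW] states that $\mathrm{ETR}_{\mathrm{Ord}}$ is equivalent, over $\mathrm{GB}+\mathrm{AC}$, to the forcing theorem for all class forcings. The reversal defines a truth predicate from the atomic forcing relation of a forcing that makes the whole ground model countable. It therefore depends on the definability lemma.

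The definability lemma for $x=y$ implies the whole forcing theorem [HKLNS, Theorem 4.3]. Much less was known about the truth lemma alone. By [HKLNS, Theorem 1.5], it fails for some definable forcing over $M$ under either of two additional hypotheses:

- $M$ is uncountable in $L[M]$ and ${}^\omega M\cap L[M]\subseteq M$; or
- $M\models V=L$ and $M$ expands to a countable model of Kelley–Morse set theory.

Question 10.5 of that paper asks whether there is one class forcing for which the truth lemma fails over every model of ZFC.

On the positive side, the forcing theorem holds for pretame forcing (Stanley; see [HKS1], and [HPS] for an extension to symmetric systems). It also holds when every new set is added by a set-sized complete subforcing [HKS2].

### New results

Let $\mathrm{Kill}(Z,S)$ be the $\Delta_0$ formula saying that
$$d(Z,S)=\{\xi\in\textstyle\bigcup S:\exists u\ \langle\xi,\langle u,u\rangle\rangle\in Z\}$$
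is unbounded in $\bigcup S$ and has no limit point in $S$. The formula does not assert that $d(Z,S)$ is a set. For an $\omega$-sequence $a$, put

- $\Psi(a)$: there are no $n$ and $Z$ with $\mathrm{Kill}(Z,a(n))$;
- $\Theta(a)$: for infinitely many $n$ there is $Z$ with $\mathrm{Kill}(Z,a(n))$.

The formula $\Psi$ is $\Pi_1$.

Call $\mathbb P$ *Cohen-bounded* if every $\mathbb P$-generic extension $M[G]$ is contained in an extension of $M$ by one Cohen subset of some regular cardinal. If $M\models\mathrm{GCH}$, such a forcing preserves all cardinals and cofinalities.

**Theorem A.** *If $\mathcal M\models\mathrm{GB}+\mathrm{AC}$, the following are equivalent.*

1. *$\mathcal M\models\mathrm{ETR}_{\mathrm{Ord}}$.*
2. *Every class forcing satisfies the forcing theorem.*
3. *Every class forcing satisfies the truth lemma for the $\Pi_1$ formula $\Psi$.*
4. *For every class forcing and every $a\in M$, at least one condition decides $\Theta(\check a)$.*
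5. *Every Cohen-bounded class forcing satisfies the definability lemma for $x=y$.*

*In (3) and (4) one may restrict to forcings that add no $\omega$-sequences of ordinals.*

The equivalence of (1) and (2) is due to [GHHSW]. What is new is that each of (3), (4) and (5) implies (1). By (4), it even suffices that each class forcing have a single generic filter at which the truth lemma holds.

**Theorem B.** *Assume only $\mathcal M\models\mathrm{GB}^-$.*

*(i) The following are equivalent:*

- *$\mathcal M\models\mathrm{ETR}_{<\mathrm{Ord}}$;*
- *every class forcing satisfies the truth lemma for $\Sigma_1$ formulas;*
- *in every class forcing, every equation $\sigma=\tau$ is decided by some condition.*

*(ii) $\mathcal M\models\mathrm{ETR}_{\mathrm{Ord}}$ if and only if, in every class forcing, every sentence with one class name as a predicate is decided by some condition.*

Every countable transitive model of $\mathrm{GBC}+\mathrm{ETR}_{\mathrm{Ord}}$ has a submodel with the same sets that satisfies $\mathrm{GBC}+\mathrm{ETR}_{<\mathrm{Ord}}$ but not $\mathrm{ETR}_{\mathrm{Ord}}$. One keeps the classes definable from proper initial segments of the $\mathrm{Ord}$-iterated truth predicate relative to a global well-order [GHHSW, §13]. So $\Psi$ in Theorem A cannot be replaced by any family of $\Sigma_1$ formulas.

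**Corollary C.** *Let $M$ be any countable transitive model of $\mathrm{ZF}^-$, with its definable classes. There is an equation $\sigma=\tau$ that no condition of Friedman's forcing $\mathbb F^M$ decides. The truth lemma for $x=y$ fails at every $\mathbb F^M$-generic filter.*

This answers Question 10.5 of [HKLNS] affirmatively.

The syntactic equivalence in [GHHSW] also applies to ill-founded models. Our results concern transitive models, where $M[G]$ is defined without a forcing relation, so that the truth lemma can be studied alone. We do not claim that our Cohen-bounded extensions satisfy ZFC.

## 2. Events and the upper bounds

An *event* for $\mathbb P$ is an infinitary propositional formula in $M$, built from atoms $[p]$ for $p\in\mathbb P$ by negation and by set-indexed conjunctions and disjunctions. Satisfaction is determined by $G\models[p]\iff p\in G$.

Part (a) of the next lemma is from [HKLNS, Lemma 5.2]; see also [GHHSW, §5]. Separativity is not needed for it.

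**Lemma 1.**

(a) *There is a class function assigning to each event $\varphi$ names $\sigma_\varphi,\tau_\varphi$ such that $G\models\varphi$ iff $\sigma_\varphi^G=\tau_\varphi^G$, for all generic $G$.*

(b) *For each $\Delta_0$ formula $\psi$, there is a class function assigning to names $\vec\sigma$ an event equivalent to $\psi(\vec\sigma^G)$ for all generic $G$.*

*Proof.* (a) Push negations down to the atoms. Express $[p]$ by $\{\langle\emptyset,p\rangle\}=\{\langle\emptyset,1\rangle\}$, and express $\neg[p]$ by $\{\langle\emptyset,p\rangle\}=\emptyset$.

A conjunction of equations $x_j=y_j$, for $j\in J$, is equivalent to
$$\{\langle j,x_j\rangle:j\in J\}=\{\langle j,y_j\rangle:j\in J\}.$$
For the disjunction, let $z$ be the union of these two sets and put
$$z_k=\{\langle j,x_j\rangle:j\in J\}\cup\{\langle j,y_j\rangle:j\ne k\}.$$
Then $z=z_k$ iff $x_k=y_k$. So the disjunction is equivalent to $\{z_k:k\in J\}\cup\{z\}=\{z_k:k\in J\}$. All these sets have canonical names built from names for the $x_j$ and $y_j$.

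(b) Recursively translate $\sigma\in\tau$ as $\bigvee_{\langle\nu,p\rangle\in\tau}([p]\wedge\sigma=\nu)$. Translate $\sigma\subseteq\tau$ as $\bigwedge_{\langle\nu,p\rangle\in\sigma}(\neg[p]\vee\nu\in\tau)$, and equality as two inclusions. Translate $\exists x\in\sigma\,\psi(x)$ as $\bigvee_{\langle\nu,p\rangle\in\sigma}([p]\wedge\psi(\nu))$.

Both constructions are ordinary recursions on sets. ∎

**Lemma 2.** *$\mathrm{ETR}_{<\mathrm{Ord}}$ implies the truth lemma for $\Sigma_1$ formulas, and $\mathrm{ETR}_{\mathrm{Ord}}$ implies the forcing theorem, for every class forcing.*

*Proof.* Treat $\bigwedge$ as $\neg\bigvee\neg$, and consider the recursion
$$F_{[p]}=\{q:q\le p\},\qquad F_{\bigvee_j\varphi_j}=\bigcup_jF_{\varphi_j},\qquad F_{\neg\varphi}=\{q:\forall r\le q\ \ r\notin F_\varphi\}.$$
On the subformulas of one event, this recursion has ordinal length, so $\mathrm{ETR}_{<\mathrm{Ord}}$ solves it.

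Each $F_\varphi$ is a downward closed class. The class $F_\varphi\cup F_{\neg\varphi}$ is dense, and no filter meets both of its parts. By induction, a generic $G$ satisfies $\varphi$ iff it meets $F_\varphi$. Lemma 1(b) now gives the truth lemma for $\Delta_0$ formulas. For a $\Sigma_1$ formula true in $M[G]$, apply this to a name for a witness.

Under $\mathrm{ETR}_{\mathrm{Ord}}$, the whole family of classes $F_\varphi$ is coded by one class. All generics containing $p$ satisfy $\varphi$ iff $F_\varphi$ is dense below $p$. So the definability lemma holds for $x=y$, and [HKLNS, Theorem 4.3] gives the forcing theorem. ∎

It remains to prove the reversals in Theorems A and B.

## 3. Kernels and the escape lemma

A *ranked graph* $\Gamma=(N,\to,\rho)$ consists of a class $N$, a class relation $\to$ on $N$, and a class function $\rho:N\to\mathrm{Ord}$ such that $u\to v$ implies $\rho(v)<\rho(u)$. When $u\to v$, we call $v$ a *successor* of $u$.

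Externally, there is a unique $K\subseteq N$ such that
$$u\in K\iff u\text{ has no successor in }K.$$
This is the *kernel* of $\Gamma$. It need not be a class. If it is not, then $N$ is a proper class, since ordinary recursion computes the kernel of a set-sized graph.

**Lemma 3.** *Let $\lambda$ be a limit ordinal or $\mathrm{Ord}$. Then $\mathcal M\models\mathrm{ETR}_\lambda$ iff the kernel of every ranked graph with ranks below $\lambda$ is a class.*

*Proof.* The kernel is defined by an elementary recursion on rank, which gives the forward direction.

Conversely, let $\varphi(x,\alpha,Y,A)$ be given. Write it using only the connective NOR and the quantifier $\neg\exists$. Build a graph with the following vertices:

- a vertex $\top$, which has no successors;
- $(\alpha,\psi,e)$, where $\alpha<\lambda$, $\psi$ is a subformula of $\varphi$, and $e$ assigns sets to the set variables of $\varphi$;
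- $(\alpha,x)$, where $\alpha<\lambda$ and $x\in M$.

A NOR vertex points to its two components, and a $\neg\exists$ vertex points to all its instances, in each case with the same $\alpha$. An atomic vertex not involving $Y$ has no successor if it is true, and points to $\top$ if it is false. The vertex $(\alpha,y\in Y,e)$ points to $(\beta,x)$ if $e(y)=\langle\beta,x\rangle$ with $\beta<\alpha$, and to $\top$ otherwise. Finally, $(\alpha,x)$ points to $(\alpha,\varphi,e)$, where $e$ assigns $x$ and $\alpha$ to the free variables and $\emptyset$ to the others.

Put $k=\operatorname{depth}(\varphi)+3$. Give the three kinds of vertices the ranks
$$0,\qquad k\cdot\alpha+1+\operatorname{depth}(\psi),\qquad k\cdot\alpha+(k-1).$$
These ranks decrease along edges and lie below $\lambda$.

Let $K$ be the kernel and put $X=\{\langle\alpha,x\rangle:(\alpha,x)\notin K\}$. By induction on $\psi$, we have $(\alpha,\psi,e)\in K$ iff $\psi[e]$ holds with $Y=X{\restriction}\alpha$. Hence $X$ solves the recursion. ∎

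The next lemma says that finitely many guesses at each witness suffice to define the kernel. It is an analogue of the fact that hyperarithmetic sets are computable from all sufficiently fast-growing functions (see [So]).

**Lemma 4.** *Let $R$ be a class of pairs $(u,s)$, with $u\in N$ and $s\subseteq N$ finite, whose domain is $N$. Suppose that whenever $(u,s)\in R$ and $u\notin K$, the vertex $u$ has a successor in $K\cap s$. Then $K$ is a class.*

*Proof.* Call a finite $W\subseteq N$ *$R$-closed* if for every $v\in W$ there is $s$ with $(v,s)\in R$ such that all successors of $v$ in $s$ belong to $W$.

Every $u$ lies in an $R$-closed set, by induction on rank. Indeed, choose $(u,s)\in R$, take the union of $R$-closed sets containing the successors of $u$ in $s$, and add $u$.

If $W$ is $R$-closed, every $v\in W\setminus K$ has a successor in $K\cap W$, and no $v\in W\cap K$ has one. Thus $K\cap W$ is the kernel of the finite graph induced on $W$. It follows that $u\in K$ iff $u$ belongs to the kernel of some $R$-closed set. This is a first-order definition of $K$ from $\Gamma$ and $R$. ∎

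Call a finite $s\subseteq N$ *witnessed* if every $u\in s\setminus K$ has a successor in $s\cap K$. Every finite subset of $N$ has a witnessed superset, obtained by adding one such successor for each of its elements outside $K$.

By a *tree* we mean a class $T$ of finite sequences, closed under initial segments, in which every node has a proper class of immediate extensions. We write $q\le p$ if $q$ extends $p$. A branch is *generic* if it has an initial segment in every dense subclass of $T$.

**Lemma 5 (Escape lemma).** *Suppose that $K$ is not a class. Let $T$ be a tree, and let $s$ be a class function from $T$ to the finite subsets of $N$ such that:*

- *$q\le p$ implies $s(p)\subseteq s(q)$;*
- *for all $p\in T$ and $u\in N$, some immediate extension $q$ of $p$ has $s(q)=s(p)\cup\{u\}$.*

*Call $p$ successful if $s(p)$ is witnessed. Then every $p\in T$ lies on*

(a) *a generic branch with no successful node strictly below $p$, and*

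(b) *a generic branch with infinitely many successful nodes.*

*Proof.* (a) Fix a node $p$ and a dense class $D$. Let $R$ consist of the pairs $(u,s(q))$ such that $q\in D$ and $q$ extends an immediate extension $p'$ of $p$ with $u\in s(p')$. Then $R$ is a class with domain $N$.

Since $K$ is not a class, Lemma 4 yields such $u,p',q$ for which $u\notin K$ and $u$ has no successor in $K\cap s(q)$. Every $r$ with $q\le r\le p'$ satisfies $u\in s(r)\subseteq s(q)$, so it is unsuccessful. We have thus properly extended $p$ into $D$ through unsuccessful nodes only. Repeat this along an enumeration of the countably many dense classes.

(b) Every node has a successful proper extension: add the elements of a nonempty witnessed superset one at a time. Alternate this step with meeting the dense classes. ∎

So no node settles whether the generic branch has infinitely many successful nodes. We will express this statement in the generic extension.

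## 4. Proofs of Theorem B and Corollary C

We adjoin suprema to a tree, as is done for other forcings in [HKS1] and [GHHSW, §8].

Let $T$ be a tree, and let $\langle U_i:i\in I\rangle$ be a class-coded family of downward closed subclasses of $T$. We discard any $i$ with $U_i=\emptyset$, and read $[i]$ as the false event for such $i$. For $p\in T$, put $U_p=\{q\in T:q\le p\}$. Order $\mathbb P=T\sqcup I$ by
$$b\le b'\iff U_{b'}\text{ is dense in }T\text{ below every member of }U_b.$$

**Lemma 6.** *$\mathbb P$ is a class forcing with dense suborder $T$. Its generic filters are exactly the filters*
$$G_g=\{b:\exists k\ \ g{\restriction}k\in U_b\},$$
*where $g$ is a generic branch of $T$. Moreover, for each name $\sigma$ there is $J\in M$ with $J\subseteq I$ such that, for generic $G$, the value $\sigma^G$ belongs to every transitive model of ZFC that includes $M$ and contains $G\cap J$.*

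*Proof.* The relation is a preorder with the empty sequence on top. It agrees with the order on $T$ because every node splits. Every member of $U_b$ is below $b$, so $T$ is dense. If $b\not\le b'$, some $q\in U_b$ has no extension in $U_{b'}$. Then $q\le b$ and $q$ is incompatible with $b'$, so $\mathbb P$ is separative.

For a generic branch $g$, the collection $G_g$ is directed, and it is upward closed by genericity. If $D\subseteq\mathbb P$ is a dense class, then $\bigcup_{b\in D}U_b$ is dense in $T$. So $G_g$ is generic. Conversely, a generic $G$ meets $T$ in a generic branch $g$. Since $U_b$ is a class that is dense below $b$, we have $b\in G$ iff $G$ meets $U_b$. Thus $G=G_g$.

Finally, let $B$ be the set of conditions occurring hereditarily in $\sigma$, and let $J=B\cap I$. Densely many nodes have no extension in $B\cap T$, because $B$ is a set and the branching is a proper class. Hence $G\cap B\cap T$ is finite. The value $\sigma^G$ is computed from $\sigma$, this finite set, and $G\cap J$. ∎

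The last step is the argument used for $\mathrm{Col}_*(\omega,\mathrm{Ord})$ in [HKLNS, Lemma 2.2].

**Proof of Theorem B.** The truth lemma for a formula and its negation supplies a deciding condition for each instance. By Lemma 2, it therefore suffices to produce undecided sentences when recursion fails.

Suppose that $\mathrm{ETR}_\lambda$ fails, where $\lambda$ is a limit ordinal or $\mathrm{Ord}$. By Lemma 3, fix a ranked graph with ranks below $\lambda$ whose kernel $K$ is not a class. Let $T=N^{<\omega}$ and $s(p)=\operatorname{ran}(p)$. Adjoin conditions $e_{n,m}$ and $r_{n,\alpha}$ with
$$U_{e_{n,m}}=\{p:n,m<|p|,\ p(n)\to p(m)\},\qquad U_{r_{n,\alpha}}=\{p:n<|p|,\ \rho(p(n))=\alpha\}.$$
By recursion on $\alpha$, define the events
$$\chi_{n,\alpha}=[r_{n,\alpha}]\wedge\bigwedge_{m<\omega,\ \beta<\alpha}\neg\bigl([e_{n,m}]\wedge\chi_{m,\beta}\bigr).$$
Every generic branch $g$ maps $\omega$ onto $N$. By induction on $\alpha$, it follows that $G_g\models\chi_{n,\alpha}$ iff $g(n)\in K$ and $\rho(g(n))=\alpha$.

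Put $\chi_{n,<\alpha}=\bigvee_{\beta<\alpha}\chi_{n,\beta}$ and
$$\varphi_{k,\alpha}=\bigwedge_{n<k}\Bigl(\chi_{n,<\alpha}\vee\bigvee_{m<k}\bigl([e_{n,m}]\wedge\chi_{m,<\alpha}\bigr)\Bigr).$$
This event implies that $g{\restriction}k$ is successful. The converse holds once $\alpha$ exceeds the ranks of $g(0),\dots,g(k-1)$.

If $\lambda<\mathrm{Ord}$, then $\bigwedge_{j<\omega}\bigvee_{j<k<\omega}\varphi_{k,\lambda}$ is an event saying that $g$ has infinitely many successful nodes. Lemma 1 turns it into an equation. By Lemmas 5 and 6, no condition decides that equation. This proves (i).

If $\lambda=\mathrm{Ord}$, take the canonical class name for
$$X=\bigl\{\langle k,\langle\sigma_{\varphi_{k,\alpha}}^G,\tau_{\varphi_{k,\alpha}}^G\rangle\rangle:k<\omega,\ \alpha\in\mathrm{Ord}\bigr\}.$$
The sentence "for infinitely many $k<\omega$ there is $u$ with $\langle k,\langle u,u\rangle\rangle\in X$" again says that $g$ has infinitely many successful nodes. So no condition decides it. This proves (ii). ∎

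**Proof of Corollary C.** We use the following facts about $\mathbb F^M$ [HKLNS, Definition 2.4 and Lemmas 2.5–2.6]. It has a definable dense suborder isomorphic to the tree $T$ of finite injective sequences from $M$. A generic branch is a bijection $g:\omega\to M$. Each statement $g(n)=x$, and each statement $g(n)\in g(m)$ with $n\ne m$, says that a specified condition belongs to $G$.

Replace quantifiers by conjunctions and disjunctions over $\omega$. For any first-order $\psi$, this expresses $M\models\psi(g(n_1),\dots,g(n_k),\vec x)$ as an event, uniformly in $\vec n$ and $\vec x$.

By Tarski's theorem, $\mathrm{ETR}_\omega$ fails for the definable classes. So there is a definable graph with finite ranks whose kernel is not definable. We may assume that $M\setminus N$ is infinite. Then $s(p)=\operatorname{ran}(p)\cap N$ satisfies the hypotheses of Lemma 5: append $u$ if it is new, and otherwise append a new element of $M\setminus N$.

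The statements $g(n)\in N$, $g(n)\to g(m)$ and $\rho(g(n))=\alpha$ are expressed by events. Repeat the preceding proof with these events, adding the disjunct $g(n)\notin N$ to the $n$-th conjunct of $\varphi_{k,\alpha}$. We obtain an event $\varphi$ such that every condition belongs both to a generic satisfying $\varphi$ and to one satisfying $\neg\varphi$. Lemma 1 gives equations for $\varphi$ and for $\neg\varphi$. Every generic satisfies one of them, and no condition decides either. ∎

## 5. Projecting a graph onto its types

From now on, $\mathcal M\models\mathrm{GB}+\mathrm{AC}$. The forcing of Section 4 reveals the entire graph. For Theorem A we reveal only the heights in a generic unfolding of it. These still determine membership in the kernel, but they are added by a set forcing that we can control. The method is related to Steel's tagged trees [St] and to the pairs of structures of Ash and Knight [AK].

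Write $K_\alpha=\{u\in K:\rho(u)<\alpha\}$. Suppose that $\mathrm{ETR}_{\mathrm{Ord}}$ fails. Take a ranked graph whose kernel is not a class, and let $\lambda\le\mathrm{Ord}$ be least such that $K_\lambda$ is not a class. Since $K_{\alpha+1}$ is definable from $K_\alpha$ and the graph, $\lambda$ is a limit ordinal or $\mathrm{Ord}$. Restricting to ranks below $\lambda$ gives a graph $\Gamma$ with the following property:

$(\ast)$ all ranks are below $\lambda$, each $K_\alpha$ with $\alpha<\lambda$ is a class, and $K$ is not a class.

The constructions of this section apply to any graph satisfying $(\ast)$.

### Types

The *type graph* $\Lambda$ has vertices $(\alpha,\beta)$ for $\beta\le\alpha<\lambda$, together with a dummy vertex $\circ$. Every vertex points to $\circ$, and $\circ$ has no other successor. The remaining edges are
$$(\alpha,\beta)\to(\alpha',\beta')\iff\alpha'<\alpha\ \text{ and }\ (\beta'<\alpha'\text{ or }\beta\le\alpha').$$
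Call the vertices $(\alpha,\alpha)$ *diagonal*. The diagonal successors of $(\alpha,\beta)$ are the $(\alpha',\alpha')$ with $\beta\le\alpha'<\alpha$. Hence
$$(\alpha,\beta)\text{ is diagonal}\iff(\alpha,\beta)\text{ has no diagonal successor}.\tag{1}$$

Form $\Gamma^*$ by adding to $\Lambda$ new vertices $[\alpha,u]$, for $u\in N$ and $\rho(u)\le\alpha<\lambda$. The successors of $[\alpha,u]$ are:

- the vertex $\circ$;
- all $(\alpha',\beta')$ with $\beta'<\alpha'<\alpha$;
- all vertices $[\alpha',v]$ with $\alpha'<\alpha$ and $u\to v$.

The graph $\Gamma^*$ is a class. The *height* of $(\alpha,\beta)$ and of $[\alpha,u]$ is $\alpha$, and the height of $\circ$ is $-1$.

Define a height-preserving map $t:\Gamma^*\to\Lambda$ as follows. It is the identity on $\Lambda$. If $u\in K$, put $t[\alpha,u]=(\alpha,\alpha)$. Otherwise put $t[\alpha,u]=(\alpha,\beta)$, where $\beta<\rho(u)$ is the least rank of a successor of $u$ in $K$. Thus $t[\alpha,u]$ is diagonal iff $u\in K$.

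The map $t$ is not a class. By $(\ast)$, however, its restriction to heights at most $\alpha$ is a class for each $\alpha<\lambda$.

**Lemma 7.** *For every vertex $x$ of $\Gamma^*$, the map $t$ sends the successors of $x$ onto the successors of $t(x)$.*

*Proof.* Only $x=[\alpha,u]$ needs checking. Let $t(x)=(\alpha,\beta)$. The vertex $\circ$ and all non-diagonal vertices of $\Lambda$ of height below $\alpha$ are successors of both $x$ and $t(x)$. So it suffices to consider diagonal values.

If $x\to[\alpha',v]$ and $t[\alpha',v]$ is diagonal, then $v\in K$. Hence $\beta\le\rho(v)\le\alpha'<\alpha$, and $t(x)\to(\alpha',\alpha')$.

Conversely, suppose $t(x)\to(\alpha',\alpha')$. Then $\beta\le\alpha'<\alpha$, so $u$ has a successor $v\in K$ of rank $\beta$. Now $x\to[\alpha',v]$ and $t[\alpha',v]=(\alpha',\alpha')$. ∎

### Labellings

Call zero and the limit ordinals *roots*. Using Gödel's pairing function $\operatorname{pair}$, declare $\operatorname{pair}(\xi,\zeta)+1$ to be a *child* of $\xi$. Each successor ordinal is the child of exactly one smaller ordinal. If $\kappa$ is an infinite regular cardinal, each $\xi<\kappa$ has unboundedly many children below $\kappa$.

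A *labelling* is an ordinal-length sequence $\ell$ of vertices of $\Gamma^*$ such that $\ell(\xi)\to\ell(\zeta)$ whenever $\zeta\in\operatorname{dom}\ell$ is a child of $\xi$. A *$\Lambda$-labelling* is one with values in $\Lambda$.

**Lemma 8 (Lifting).** *Let $\ell\in M$ be a labelling, and let $y\in M$ be a $\Lambda$-labelling extending $t\circ\ell$, with all heights at most some $\alpha<\lambda$. Suppose we are given, in $M$, vertices $x_\xi$ with $t(x_\xi)=y(\xi)$ for the roots $\xi\in\operatorname{dom}y\setminus\operatorname{dom}\ell$. Then $\ell$ extends to a labelling $\ell'\in M$ with these root values and with $t\circ\ell'=y$.*

*Proof.* Work in $\mathcal M$, with $t$ restricted to heights at most $\alpha$. By Lemma 7 and Replacement, there is a $V_\theta$ containing the given vertices and with the following closure property: if $x\in V_\theta$ has height at most $\alpha$, then every successor of $t(x)$ is the image of a successor of $x$ in $V_\theta$. Well-order $V_\theta$. Define $\ell'$ recursively, taking at each new child the least suitable successor of its parent's label. ∎

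A $\Lambda$-labelling $y$ of length $\kappa$, not necessarily in $M$, is *full* if for every $\xi<\kappa$, every successor of $y(\xi)$ labels some child of $\xi$.

**Lemma 9 (Decoding).** *Given a family $\langle\varepsilon_{\xi,\eta}:\xi<\kappa,\ \eta\le\alpha\rangle\in M$ of events, define*
$$\chi_{\xi,\eta}=\varepsilon_{\xi,\eta}\wedge\bigwedge\{\neg\chi_{\zeta,\eta'}:\zeta<\kappa\text{ is a child of }\xi,\ \eta'<\eta\}.$$
*Suppose that $y$ is full, and that $G\models\varepsilon_{\xi,\eta}$ iff $y(\xi)$ has height $\eta$. Then $G\models\chi_{\xi,\eta}$ iff $y(\xi)=(\eta,\eta)$.*

*Proof.* By induction on $\eta$, the event says that $y(\xi)$ has height $\eta$ and that no child of $\xi$ has a diagonal label. Apply fullness and (1). ∎

## 6. Theorem A: the truth lemma

Assume that $\mathrm{ETR}_{\mathrm{Ord}}$ fails, and fix $\Gamma$ satisfying $(\ast)$. Fix a sequence $a=\langle S_n:n<\omega\rangle\in M$ of pairwise disjoint stationary sets of countable limit ordinals. We construct a forcing in whose extensions $\exists Z\,\mathrm{Kill}(Z,S_n)$ holds exactly when the node of length $n+1$ on the generic branch is successful.

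### Test vertices

Extend $\Gamma$ to a graph $\Gamma^+$. For each nonempty finite $s\subseteq N$, with $\beta=\max\rho[s]$, add:

- for each $u\in s$, a vertex $w^1_{s,u}$ of rank $\beta+1$, pointing to $u$ and to all successors of $u$ in $s$;
- a vertex $w^2_s$ of rank $\beta+2$, pointing to all the $w^1_{s,u}$;
- a vertex $w_s$ of rank $\alpha_s=\beta+3$, pointing to $w^2_s$.

The kernel $K^+$ agrees with $K$ on $N$. We have $w^1_{s,u}\in K^+$ iff $u\notin K$ and $u$ has no successor in $s\cap K$. Therefore $w_s\notin K^+$ iff $s$ is witnessed.

Each $K^+_\alpha$ is definable from $K_\alpha$ and $\Gamma$, so $\Gamma^+$ satisfies $(\ast)$. Apply Section 5 to $\Gamma^+$. Then
$$t[\alpha_s,w_s]\ne(\alpha_s,\alpha_s)\iff s\text{ is witnessed}.\tag{2}$$

### The components

For a labelling $\ell$, let $\operatorname{supp}(\ell)$ be the set of roots in its domain whose labels are not diagonal vertices of $\Lambda$.

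Let $L(s,n)$ be the class of labellings $\ell$ of length below $\omega_1$ such that every root is labelled $[\alpha_s,w_s]$ or $(\alpha_s,\alpha_s)$, and $\operatorname{supp}(\ell)$ has no limit point in $S_n$. This definition does not mention $K$, so the relation $\ell\in L(s,n)$ is a class.

Let $Q(s,n)$ consist of the $\Lambda$-labellings defined in the same way, with $t[\alpha_s,w_s]$ in place of $[\alpha_s,w_s]$, ordered by extension. Each $Q(s,n)$ is a set forcing in $M$. By (2), if $s$ is witnessed then $\operatorname{supp}(t\circ\ell)=\operatorname{supp}(\ell)$ for $\ell\in L(s,n)$. If $s$ is not witnessed, every member of $Q(s,n)$ has empty support. In both cases:

$(\dagger)$ If $\ell\in L(s,n)$, then $t\circ\ell\in Q(s,n)$. Every $y\in Q(s,n)$ extending $t\circ\ell$ equals $t\circ\ell'$ for some $\ell'\supseteq\ell$ in $L(s,n)$.

For the second assertion, use Lemma 8. Label the new roots in $\operatorname{supp}(y)$ by $[\alpha_s,w_s]$, and the other new roots by $(\alpha_s,\alpha_s)$. The resulting support is $\operatorname{supp}(y)$ if $s$ is witnessed, and $\operatorname{supp}(\ell)$ otherwise.

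A condition in $Q(s,n)$ can be extended to any larger countable length. One may give each new child any successor of its parent's label. One may also label one new root $t[\alpha_s,w_s]$ and the other new roots diagonally, since this creates no new limit point of the support. By density, a $Q(s,n)$-generic is a full $\Lambda$-labelling of length $\omega_1$. If $s$ is witnessed, its support is unbounded and has no limit point in $S_n$.

### The forcing

Let $T$ consist of the finite sequences
$$p=\bigl\langle(u_k,\gamma_k,\langle\ell_{k,n}:n\le k\rangle):k<m\bigr\rangle$$
such that, writing $s_n=\{u_0,\dots,u_n\}$:

- $u_k\in N$, and $\gamma_0<\dots<\gamma_{m-1}$ are ordinals;
- $\ell_{k,n}\in L(s_n,n)$, and $\ell_{k,n}\subseteq\ell_{k+1,n}$ when $k+1<m$.

Put $s(p)=\{u_k:k<m\}$. Then $T$ is a tree, and Lemma 5 applies to it for the original graph $\Gamma$.

Adjoin a condition $i=(n,\gamma,\xi,\eta)$ for all $n<\omega$, $\xi<\omega_1$ and ordinals $\gamma,\eta$. Here $U_i$ consists of the nodes of length greater than $n$ in which $\gamma_n=\gamma$ and some $\ell_{k,n}$ gives $\xi$ a label of height $\eta$. Let $\mathbb P$ be the resulting forcing.

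Fix a generic filter $G=G_g$, and put $y_n=\bigcup_{k\ge n}t\circ\ell_{k,n}$ along $g$.

**Claim 1.** *For each $m\geq 1$, the tuple $(y_0,\dots,y_{m-1})$ is generic over $M$ for $Q^m=\prod_{n<m}Q(s_n,n)$. Moreover,*
$$M[G]\subseteq\bigcup_m M[y_0,\dots,y_{m-1}].$$

*Proof.* Let $D\in M$ be dense in $Q^m$. Consider the nodes below $g{\restriction}m$ whose last labellings in the coordinates $n<m$ are sent by $t$ to a member of $D$. These nodes form a class, because the heights involved are at most $\max_{n<m}\alpha_{s_n}<\lambda$. By $(\dagger)$, this class is dense below $g{\restriction}m$. So $g$ meets it.

By genericity, the ordinals $\gamma_n$ are cofinal in $\mathrm{Ord}$. Given a set $J\in M$ of adjoined conditions, choose $m$ such that $\gamma_m$ exceeds all their second coordinates. Since $t$ preserves heights, $G\cap J$ is computed from $J$ and the $\gamma_n,y_n$ with $n<m$. Now apply Lemma 6. ∎

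**Claim 2.** *The forcing $Q^m$ adds no $\omega$-sequences of ordinals. If $j<m$ and $s_j$ is not witnessed, it forces that every unbounded subset of $\omega_1$ has a limit point in $S_j$.*

*Proof.* This is the usual argument for shooting clubs [BHK]. Let $j$ be either $m$, or an index below $m$ for which $s_j$ is not witnessed. Work in $M$.

Given $q\in Q^m$ and a name $\tau$, take $\theta$ large and a countable $E\prec H_\theta$ containing $q,\tau,Q^m$, with $\delta=E\cap\omega_1\in S_j$. Choose a descending sequence of conditions $q_i\in E$ below $q$ that meets every dense set in $E$. Let $q^*$ be its coordinatewise union. Each coordinate of $q^*$ has length $\delta$.

Fix $n<m$. A limit point of $\operatorname{supp}(q^*(n))$ below $\delta$ is a limit point of some $\operatorname{supp}(q_i(n))$, so it lies outside $S_n$. Also $\delta\notin S_n$ unless $n=j$, and in that case the support is empty. Hence $q^*\in Q^m$.

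If $q$ forces that $\tau$ is an $\omega$-sequence of ordinals, then $q^*$ decides all its values. Taking $j=m$ gives the first assertion. If $q$ forces that $\tau$ is unbounded in $\omega_1$, then by elementarity $q^*$ forces that $\tau\cap\delta$ is unbounded in $\delta$. This gives the second. ∎

In particular, $\mathbb P$ adds no $\omega$-sequences of ordinals.

**Claim 3.** *$M[G]\models\exists Z\,\mathrm{Kill}(Z,S_n)$ iff $g{\restriction}(n+1)$ is successful.*

*Proof.* Suppose that $s_n$ is witnessed. Apply Lemma 9 to $y_n$, with $\alpha=\alpha_{s_n}$ and $\varepsilon_{\xi,\eta}=[(n,\gamma_n,\xi,\eta)]$. A root $\xi$ lies in $\operatorname{supp}(y_n)$ iff $G\models\neg\chi_{\xi,\alpha}$. Let $\sigma_\xi=\tau_\xi$ be the equation that Lemma 1 assigns to this event. The set
$$Z=\{\langle\xi,\langle\sigma_\xi^G,\tau_\xi^G\rangle\rangle:\xi<\omega_1\text{ is a root}\}$$
has a canonical name, so it belongs to $M[G]$. Since $d(Z,S_n)=\operatorname{supp}(y_n)$, we have $\mathrm{Kill}(Z,S_n)$.

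Now suppose that $s_n$ is not witnessed, and let $Z\in M[G]$. By Claim 1, $Z\in M[y_0,\dots,y_{m-1}]$ for some $m>n$. That model satisfies ZFC, so it contains $d(Z,S_n)$. By Claim 2, $\mathrm{Kill}(Z,S_n)$ fails.

In both directions we used that $\mathrm{Kill}$ is $\Delta_0$, and hence absolute for transitive sets. ∎

By Claim 3, $\Theta(a)$ holds in $M[G_g]$ iff $g$ has infinitely many successful nodes. By Lemma 5 and the density of $T$, no condition decides $\Theta(\check a)$. Thus statement (4) of Theorem A fails.

By Lemma 5(a), applied to the empty node, some generic extension satisfies $\Psi(a)$. By Lemma 5(b), no condition forces $\Psi(\check a)$. Thus statement (3) fails as well.

## 7. Theorem A: Cohen-bounded forcing

Again assume that $\mathrm{ETR}_{\mathrm{Ord}}$ fails, and apply Section 5 to a graph $\Gamma$ satisfying $(\ast)$.

For $u\in N$, let $\kappa_u$ be the least infinite regular cardinal that is at least $|\rho(u)|$. Let $L_u$ be the class of labellings of length below $\kappa_u$ in which every root is labelled $[\rho(u),u]$. Let $T$ consist of the empty sequence and all sequences
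$$\langle u,(\ell_1,\gamma_1),\dots,(\ell_k,\gamma_k)\rangle,\qquad k\ge0,$$
where $u\in N$, the labellings $\ell_1\subseteq\dots\subseteq\ell_k$ lie in $L_u$, and the $\gamma_j$ are arbitrary ordinals. This is a tree.

Adjoin conditions $i=(u,\xi,\eta)$ for $\xi<\kappa_u$ and $\eta\le\rho(u)$. Here $U_i$ consists of the nodes beginning with $u$ in which some $\ell_j$ gives $\xi$ a label of height $\eta$. Call the resulting forcing $\mathbb P$.

**The forcing is Cohen-bounded.** Let $G=G_g$ be generic. Put $u=g(0)$, $\kappa=\kappa_u$ and $y=\bigcup_jt\circ\ell_j$. Let $Q\in M$ be the forcing of $\Lambda$-labellings of length below $\kappa$ in which every root is labelled $t[\rho(u),u]$.

Exactly as in Claim 1, Lemma 8 shows that $y$ is $Q$-generic over $M$. In particular, $y$ is full and has length $\kappa$. The adjoined conditions in $G$ are determined by $u$ and $y$, so $M[G]\subseteq M[y]$ by Lemma 6.

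In $M$, the forcing $Q$ is closed under unions of chains of length below $\kappa$. Each of its conditions has at least one and at most $\kappa$ immediate extensions. For each condition, choose a surjection from $\kappa$ onto its immediate extensions. Following these surjections, and taking unions at limits, defines a projection from ${}^{<\kappa}\kappa$ onto $Q$. Forcing with the quotient over the countable model $M[y]$ gives an $M$-generic $c$ for ${}^{<\kappa}\kappa$ with $M[y]\subseteq M[c]$. Since ${}^{<\kappa}\kappa$ is the forcing that adds one Cohen subset of $\kappa$, the forcing $\mathbb P$ is Cohen-bounded.

**The definability lemma fails.** For each $u$, form the events of Lemma 9 from $\varepsilon_{\xi,\eta}=[(u,\xi,\eta)]$. Let $\sigma_u=\tau_u$ be the equation assigned to $\chi_{0,\rho(u)}$ by Lemma 1. The map $u\mapsto(\sigma_u,\tau_u)$ is a class.

If $G$ is generic and contains $\langle u\rangle$, then this equation holds iff $y(0)=t[\rho(u),u]$ is diagonal, that is, iff $u\in K$. Consequently
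$$K=\{u\in N:\langle u\rangle\Vdash\sigma_u=\tau_u\}.$$
Since $K$ is not a class, statement (5) of Theorem A fails.

Lemma 2 gives (1)⇒(2), and (2) immediately implies (3), (4) and (5). Sections 6 and 7 show that each of these three implies (1). This completes the proof of Theorem A. ∎

## References

[AK] C. J. Ash and J. F. Knight, *Pairs of recursive structures*, Ann. Pure Appl. Logic 46 (1990), 211–234.

[BHK] J. E. Baumgartner, L. A. Harrington and E. M. Kleinberg, *Adding a closed unbounded set*, J. Symb. Log. 41 (1976), 481–482.

[GHHSW] V. Gitman, J. D. Hamkins, P. Holy, P. Schlicht and K. J. Williams, *The exact strength of the class forcing theorem*, J. Symb. Log. 85 (2020), 869–905. arXiv:1707.03700.

[HKLNS] P. Holy, R. Krapf, P. Lücke, A. Njegomir and P. Schlicht, *Class forcing, the forcing theorem and Boolean completions*, J. Symb. Log. 81 (2016), 1500–1530. arXiv:1710.10820.

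[HKS1] P. Holy, R. Krapf and P. Schlicht, *Characterizations of pretameness and the Ord-cc*, Ann. Pure Appl. Logic 169 (2018), 775–802.

[HKS2] P. Holy, R. Krapf and P. Schlicht, *Sufficient conditions for the forcing theorem, and turning proper classes into sets*, Fund. Math. 246 (2019), 27–44.

[HPS] P. Holy, E. Palmer and J. Schilhan, *A general theory of class symmetric systems*, arXiv:2603.29521 (2026).

[So] R. M. Solovay, *Hyperarithmetically encodable sets*, Trans. Amer. Math. Soc. 239 (1978), 99–122.

[St] J. R. Steel, *Forcing with tagged trees*, Ann. Math. Logic 15 (1978), 55–74.
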